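\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{\operatorname{Var}}

\title{Attractiveness of Brownian Queues in Tandem by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cator, L\'opez and Pimentel proved that a zero mean ergodic flow sent through
$n$ Brownian queues in tandem converges in distribution to a Brownian motion
as $n\to\infty$. They deduced this from a coupling theorem for Brownian
last-passage percolation. We give a short proof of both results. The
difference between two coupled systems is bounded by an alternating sum of four
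point-to-point passage times, and the mean of this sum is given exactly by
Brownian scaling. No comparison with auxiliary equilibria is needed, and the
only result about the model that we quote is the Brownian output theorem.

\medskip\noindent\textbf{Subclass} 60K25, 60K35.
\end{abstract}

\section{Introduction}

In a tandem of queues, the departures from each station are the arrivals to the
next. An output theorem, such as Burke's for the $M/M/1$ queue, exhibits a law
for the flow that a station leaves unchanged. One then asks whether a long
tandem drives other flows to this law. Mountford and Prabhakar \cite{MP} showed
that it does for exponential servers, and Prabhakar \cite{Pra} treated general
i.i.d.\ service times. For Brownian servers, L\'opez \cite{Lop} studied a system
on the half-line with exponential initial workloads, and Cator, L\'opez and
Pimentel \cite{CLP} settled the bi-infinite case. Their theorem is the subject
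of this note.

We use the model of \cite{OY,CLP}. For a function $f$ on $\R$, write
$f(x,y):=f(y)-f(x)$. Fix $\mu>0$ and a family $\omega=\{B^{(n)}:n\ge1\}$ of
independent two-sided standard Brownian motions. Station $n$ has service process
$s^{(n)}(x):=\mu x-B^{(n)}(x)$. The arrival process $a$ is continuous, with
$a(0)=0$ and, almost surely,
\begin{equation}\label{zero}
\lim_{|x|\to\infty}a(x)/x=0 .
\end{equation}
Starting from $d^{(0)}:=a$, the queue lengths and departures are
\begin{equation}\label{queue}
q^{(n)}(x):=\sup_{z\le x}\big\{d^{(n-1)}(z,x)-s^{(n)}(z,x)\big\},\qquad
d^{(n)}(x):=d^{(n-1)}(x)-q^{(n)}(0,x).
\end{equation}
Throughout, $B$ is a two-sided standard Brownian motion independent of $\omega$,
and $B_\mu(x):=\mu x+B(x)$. The \emph{output theorem} \cite{HW,OY} states that
if $a$ is a two-sided standard Brownian motion independent of $B^{(1)}$, then
$d^{(1)}$ is a two-sided standard Brownian motion.

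\begin{theorem}\label{attract}
Let $a$ be independent of $\omega$, have stationary increments and satisfy
\eqref{zero}. Then $d^{(n)}\to B$ in distribution, for the topology of locally
uniform convergence.
\end{theorem}

This contains \cite[Theorem 1.1]{CLP}, which concerns zero mean ergodic arrivals
under the same standing assumption \eqref{zero}. As in that paper, it follows
from a stronger statement about last-passage percolation (LPP), given below as
Theorem \ref{lpp}.

\subsection{Contribution}

The proof in \cite{CLP} traps the solution between two auxiliary equilibria,
with drifts $\mu-\delta$ and $\mu+\delta$. This requires locating the exit
points of three systems, putting them in order, and proving two comparison
lemmas. The exit points are located with the help of a further perturbed
equilibrium, the independence of the stationary queue lengths, and the shape
theorem of \cite{Bar,GTW,HMO}. Comparison with equilibria also underlies the
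construction of Busemann functions in \cite{ARS} and the ergodic theorem for the
KPZ fixed point in \cite{Pim}. Later work on the Brownian model \cite{SS} quotes
the theorem of \cite{CLP} as an input.

We keep the LPP formulation and the use of exit points, and remove the
comparison with equilibria. The proof rests on one identity. By scaling, the
passage time across $n$ levels over an interval of length $s$ has mean exactly
$2\sqrt{Ns}$, where $N$ depends only on $n$. The curvature of this function
confines the exit points to an interval of length $o(N)$. Once they are
confined, two solutions differ by at most twice a nonnegative alternating sum
$\Delta$ of four passage times. The same identity gives $\E\Delta$, which is
small, and Markov's inequality ends the proof.

Apart from the Gaussian Poincar\'e inequality and elementary facts about
Brownian motion, we quote only the output theorem. It plays no part in showing
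that two solutions merge. It identifies their common limit, and it gives
$N\sim n$ in a few lines, so that the shape theorem need not be assumed.

Several ingredients are borrowed. The quadrangle inequality \eqref{quad} is
classical; see \cite{DOV} for its use in Brownian LPP. The alternating sum
$\Delta$ is an increment of the difference profile of Basu, Ganguly and Hammond
\cite{BGH}, and Dauvergne \cite[Section 1.3]{Dau} observes that in the directed
landscape the mean of this profile follows from symmetries. Locating optimizers
from an exact symmetry and a concentration bound is familiar from \cite{BCK}.
Lemma \ref{uniform} is a weak form of the uniform concentration studied in
\cite{HMO}, and Lemma \ref{constant} is the usual way of reading the shape from
an equilibrium, as in \cite{OY,HMO}. A final application of Markov's inequality
to a nonnegative difference also appears in \cite{CLP}. What we add is the
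observation that point-to-point passage times alone can supply that difference.

\subsection{Structure of the paper}

Section \ref{models} states the result for reflected Brownian particles and for
LPP, and reduces everything to the LPP statement. Section \ref{proofs} proves
that statement.

\section{Convergence of the Brownian Models}\label{models}

Call a continuous, possibly random, function $\nu$ with $\nu(0)=0$ a
\emph{profile} if, almost surely,
\begin{equation}\label{slope}
\liminf_{x\to-\infty}\frac{\nu(x)}{x}\ge\mu
\qquad\text{and}\qquad
\limsup_{x\to\infty}\frac{\nu(x)}{x}\le\mu .
\end{equation}
Equivalently, for each $\delta>0$ there is a finite random $A$ such that
$\nu(z)\le\mu z+\delta|z|+A$ for all $z$. In particular $B_\mu$ is a profile.

\subsection{The Totally Asymmetric Brownian Exclusion Process}

In this system \cite{FSW,CLP}, a leftmost particle follows a given path
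$X^{(0)}$, and particle $n$ is a Brownian motion reflected off particle $n-1$:
\begin{equation}\label{reflect}
X^{(n)}(x):=\sup_{y\le x}\big\{X^{(n-1)}(y)+B^{(n)}(y,x)\big\}.
\end{equation}
The following is \cite[Theorem 3.1]{CLP}.

\begin{theorem}\label{tabep}
If $X^{(0)}-X^{(0)}(0)$ is a profile with stationary increments, independent of
$\omega$, then $X^{(n)}-X^{(n)}(0)\to B_\mu$ in distribution.
\end{theorem}

\subsection{The Brownian Last-Passage Percolation System}

For $z\le x$, a \emph{path} from $z$ to $x$ is a sequence
$z=y_0\le y_1\le\dots\le y_n=x$, and its weight is
$\sum_{k=1}^nB^{(k)}(y_{k-1},y_k)$. Let $F_n(z;x)$ be the largest weight of such
a path. A profile $\nu$ evolves by $L^{(0)}_\nu:=\nu$ and
\begin{equation}\label{system}
L^{(n)}_\nu(x):=\sup_{z\le x}\big\{\nu(z)+F_n(z;x)\big\},\qquad
M^{(n)}_\nu(x):=L^{(n)}_\nu(x)-L^{(n)}_\nu(0).
\end{equation}
The function $F_n$ is continuous. For fixed $n$ and locally uniformly in $x$,
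\[
|F_n(z;x)|\le2\sum_{k\le n}\max_{[z,x]}|B^{(k)}|=o(|z|)
\qquad\text{as }z\to-\infty .
\]
With \eqref{slope}, this shows that the supremum in \eqref{system} is attained
and is continuous in $x$. The largest maximizer is the \emph{exit point}
$Z_\nu(x,n)$. All profiles evolve in the same environment $\omega$; this is the
basic coupling.

\begin{theorem}\label{lpp}
Let $\nu_1,\nu_2$ be profiles and $t_n:=\mu^{-2}n$. For every compact
$K\subseteq\R$ and $\epsilon>0$,
\[
\lim_{n\to\infty}\P\Big(\sup_{x\in K}
\big|M^{(n)}_{\nu_1}(t_n,t_n+x)-M^{(n)}_{\nu_2}(t_n,t_n+x)\big|>\epsilon\Big)=0 .
\]
\end{theorem}

The case $\nu_2=B_\mu$ is the main result of \cite{CLP}, Theorem 3.2 there.

Let us deduce the other two theorems. Splitting a path at $y_{n-1}$ shows that
$L^{(n)}_\nu$ satisfies the recursion \eqref{reflect}. So for
$\nu=X^{(0)}-X^{(0)}(0)$ we have $X^{(n)}-X^{(n)}(0)=M^{(n)}_\nu$. For
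$\nu(x)=\mu x-a(x)$, the same recursion and induction in \eqref{queue} give
\begin{equation}\label{dictionary}
q^{(n)}=L^{(n)}_\nu-L^{(n-1)}_\nu,\qquad d^{(n)}(x)=\mu x-M^{(n)}_\nu(x).
\end{equation}
By the output theorem, applied $n$ times, $M^{(n)}_{B_\mu}$ has the law of
$B_\mu$. Hence so does $M^{(n)}_{B_\mu}(t_n,t_n+\cdot)$, and Theorem \ref{lpp}
gives $M^{(n)}_\nu(t_n,t_n+\cdot)\to B_\mu$ in distribution. If $\nu$ has
stationary increments and is independent of $\omega$, then a translation by $t_n$
preserves the joint law of the increments of $\nu$ and $\omega$. Thus
$M^{(n)}_\nu(t_n,t_n+\cdot)$ has the law of $M^{(n)}_\nu$. This proves Theorem
\ref{tabep} and, by \eqref{dictionary}, Theorem \ref{attract}.

\section{Proofs}\label{proofs}

\subsection{Shape Theorem and Exit Points}

Put $N=N_n:=\frac14\big(\E F_n(0;1)\big)^2$. A path may stay on a single level,
so $F_n(0;1)\ge\max_{k\le n}B^{(k)}(1)$, and therefore $N\to\infty$. We always
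take $n$ large enough that $N\ge1$. By translation invariance and Brownian
scaling, $F_n(z;x)$ has the law of $\sqrt{x-z}\,F_n(0;1)$. Consequently
\begin{equation}\label{moments}
\E F_n(z;x)=2\sqrt{N(x-z)},\qquad \Var F_n(z;x)\le x-z .
\end{equation}
The second bound comes from the Gaussian Poincar\'e inequality
\cite[Section 3.7]{BLM}: a $1$-Lipschitz function of finitely many independent
standard Gaussians has variance at most $1$. Indeed, restrict the paths in
$F_n(0;1)$ to the grid $m^{-1}\mathbb Z$. Each weight is then a linear form of
norm one in the normalized Brownian increments, so their maximum is
$1$-Lipschitz. As $m\to\infty$ this maximum tends to $F_n(0;1)$ in $L^2$, by
continuity and dominated convergence.

\begin{lemma}\label{uniform}
The random variable
\[
R_n(x):=\sup_{s\ge0}\frac{\big|F_n(x-s;x)-2\sqrt{Ns}\big|}{N+s},
\]
whose law does not depend on $x$, tends to $0$ in probability.
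\end{lemma}

\begin{proof}
Take $x=0$ and let $H(s):=F_n(-s;0)+B^{(1)}(-s)$. A path can be extended to the
left along the first level, so $H$ is nondecreasing. By \eqref{moments},
$\xi_k:=H(k^2)-2k\sqrt N$ has mean zero and $\E\xi_k^2\le4k^2$. For
$k^2\le s\le(k+1)^2$, monotonicity gives
\[
\xi_k-2\sqrt N\le H(s)-2\sqrt{Ns}\le\xi_{k+1}+2\sqrt N .
\]
Therefore
\[
R_n(0)\le\sup_{k\ge0}\frac{\max(|\xi_k|,|\xi_{k+1}|)}{N+k^2}
+\frac{2}{\sqrt N}+\sup_{s\ge0}\frac{|B^{(1)}(-s)|}{N+s}.
\]
The first term has second moment at most $\sum_{k\ge0}8(k+1)^2(N+k^2)^{-2}$,
which tends to $0$ by dominated convergence. The last term tends to $0$ almost
surely, since $B^{(1)}(-s)=o(s)$.
\end{proof}

The next lemma is the shape theorem in the mean. Its only role is to let us
write $t_n$ in terms of $n$ rather than $N$.

\begin{lemma}\label{constant}
$N/n\to1$.
\end{lemma}

\begin{proof}
Since $N$ does not depend on $\mu$, take $\mu=1$ and $\nu=B_1$. Let
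$S_n:=L^{(n)}_\nu(0)$, which equals $\sum_{k\le n}q^{(k)}(0)$ by
\eqref{dictionary}. By the output theorem each summand has the law of
$\sup_{s\ge0}\{\sqrt2B(s)-s\}$, which is exponential with mean $1$. So $S_n/n$
has mean $1$ and is bounded in $L^2$. On the other hand, Lemma \ref{uniform} and
$B(-s)=o(s)$ give
\[
\frac{S_n}{N}=\sup_{r\ge0}\frac{B(-Nr)-Nr+F_n(-Nr;0)}{N}
=\sup_{r\ge0}\big\{2\sqrt r-r+o(1)(1+r)\big\}\longrightarrow1
\]
in probability, where $o(1)$ tends to $0$ in probability, uniformly in $r$. If
$N/n\to\ell\in[0,\infty]$ along a subsequence, then $S_n/n\to\ell$ in
probability along it, and uniform integrability forces $\ell=1$.
\end{proof}

\begin{lemma}\label{exit}
If $\nu$ is a profile and $x_n$ is deterministic with $x_n/N\to\mu^{-2}$, then
$Z_\nu(x_n,n)/N\to0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{slope}, almost surely
\begin{equation}\label{rho}
0\le\rho_n:=\sup_{z\in\R}\frac{\nu(z)-\mu z}{N+|z|}\longrightarrow0 .
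\end{equation}
Write $R=R_n(x_n)$, $x_n=\theta N$ and $Z=Z_\nu(x_n,n)=(\theta-r)N$. Then
$r\ge0$, and $\theta>0$ for large $n$. The point $Z$ does at least as well as
$0$ in \eqref{system}, so
\[
2\sqrt\theta-R(1+\theta)\le\frac{F_n(0;x_n)}{N}\le\frac{\nu(Z)+F_n(Z;x_n)}{N}
\le\mu(\theta-r)+\rho_n(1+\theta+r)+2\sqrt r+R(1+r).
\]
In terms of $g(r):=\mu r-2\sqrt r+\mu^{-1}=\mu^{-1}(\mu\sqrt r-1)^2$, this implies
\[
\frac{g(r)}{1+r}\le g(\theta)+(2R+\rho_n)(1+\theta).
\]
The right side tends to $0$ in probability. The left side is a continuous
nonnegative function of $r\ge0$ that vanishes only at $\mu^{-2}$ and tends to
$\mu$ at infinity. Hence $r\to\mu^{-2}$ and $Z/N=\theta-r\to0$ in probability.
\end{proof}

\subsection{Local comparison}

This subsection is deterministic. We fix $n$ and drop it from the notation. For
$z\le z'\le x\le x'$ we have the quadrangle inequality
\begin{equation}\label{quad}
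F(z';x)-F(z;x)\le F(z';x')-F(z;x').
\end{equation}
To see it, take optimal paths from $z$ to $x'$ and from $z'$ to $x$. Their
coordinatewise minimum is a path from $z$ to $x$, and their coordinatewise
maximum is a path from $z'$ to $x'$. The new pair has the same total weight as
the old one, because a weight is a sum of functions of single coordinates.

\begin{lemma}\label{comparison}
Let $\alpha\le\beta\le u\le v$ and
\[
\Delta:=F(\beta;v)-F(\beta;u)-F(\alpha;v)+F(\alpha;u),
\]
which is nonnegative by \eqref{quad}. If $Z_\nu(u)$ and $Z_\nu(v)$ lie in
$[\alpha,\beta]$, then for all $x\in[u,v]$,
\[
0\le L_\nu(x)-L_\nu(u)-\big(F(\alpha;x)-F(\alpha;u)\big)\le\Delta .
\]
\end{lemma}

\begin{proof}
By \eqref{quad}, the advantage of a starting point over any starting point to
its left is nondecreasing in the endpoint. Fix $x\in[u,v]$. The point $Z_\nu(u)$
does at least as well as any $z<\alpha$ for the endpoint $u$, hence also for
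$x$. The point $Z_\nu(v)$ does at least as well as any $z\in(\beta,x]$ for the
endpoint $v$, hence also for $x$. So
$L_\nu(x)=\max_{z\in[\alpha,\beta]}\{\nu(z)+F(z;x)\}$.

Next, $F(z;x)-F(z;u)-F(\alpha;x)+F(\alpha;u)$ is nondecreasing in both
$z\in[\alpha,\beta]$ and $x\in[u,v]$, again by \eqref{quad}. It therefore lies
in $[0,\Delta]$, that is,
\[
F(z;u)\le F(z;x)-\big(F(\alpha;x)-F(\alpha;u)\big)\le F(z;u)+\Delta .
\]
Add $\nu(z)$ and maximize over $z\in[\alpha,\beta]$.
\end{proof}

\subsection{Proof of Theorem \ref{lpp}}

Choose $C$ with $K\subseteq[-C,C]$, fix $0<\delta<\mu^{-2}$, and set
\[
\alpha=-\delta N,\qquad\beta=\delta N,\qquad u=t_n-C,\qquad v=t_n+C .
\]
By Lemma \ref{constant}, $u/N$ and $v/N$ tend to $\mu^{-2}$, so $\beta\le u$ for
large $n$. By Lemma \ref{exit}, with probability tending to one, the four exit
points $Z_{\nu_i}(u,n)$ and $Z_{\nu_i}(v,n)$, $i=1,2$, lie in $[\alpha,\beta]$.
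On that event Lemma \ref{comparison} applies to both profiles, and shows that
$L^{(n)}_{\nu_1}(u,x)$ and $L^{(n)}_{\nu_2}(u,x)$ differ by at most $\Delta$ for
all $x\in[u,v]$. Hence
\[
\sup_{x\in K}
\big|M^{(n)}_{\nu_1}(t_n,t_n+x)-M^{(n)}_{\nu_2}(t_n,t_n+x)\big|\le2\Delta .
\]
The mean of $\Delta$ is given by \eqref{moments}:
\[
\E\Delta=\frac{4C\sqrt N}{\sqrt{v-\beta}+\sqrt{u-\beta}}
-\frac{4C\sqrt N}{\sqrt{v-\alpha}+\sqrt{u-\alpha}}
\;\longrightarrow\;
\frac{2C}{\sqrt{\mu^{-2}-\delta}}-\frac{2C}{\sqrt{\mu^{-2}+\delta}}=:h(\delta).
\]
Since $\Delta\ge0$, Markov's inequality bounds the upper limit of the
probability in Theorem \ref{lpp} by $2h(\delta)/\epsilon$. Let
$\delta\downarrow0$. \qed

\begin{remark}\label{fixed}
Stationarity can be dropped from Theorem \ref{attract}. Indeed, the proof above
uses only that $\rho_n\to0$ in \eqref{rho}, so the profiles may depend on $n$
provided this holds. Suppose that $\nu(x)/x\to\mu$ as $|x|\to\infty$, and put
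$\nu_n(z):=\nu(-t_n,z-t_n)$. For each $\delta>0$ there is a finite $A$ with
$|\nu(z)-\mu z|\le A+\delta|z|$ for all $z$. Then
$\nu_n(z)-\mu z\le2A+2\delta t_n+\delta|z|$, so $\rho_n\to0$ for $\nu_n$. The same
holds for $B_\mu$. Applying the proof to these translated profiles, in the
environment translated in the same way, gives
$\sup_K|M^{(n)}_\nu-M^{(n)}_{B_\mu}|\to0$ in probability. By
\eqref{dictionary}, $d^{(n)}\to B$ in distribution for every continuous arrival
process satisfying \eqref{zero}. In particular, Wiener measure is the only
invariant law on such arrivals.
\end{remark}

\section*{Conclusion}

Brownian queues in tandem forget their input for three reasons: paths in the
plane cross, the mean passage time is an exact square root, and its variance is
at most the length of the interval. The output theorem is needed only to
identify the Brownian limit and to show that $N\sim n$. It would be interesting
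to run the same argument for other self-similar service processes, where the
square root becomes another power and no output theorem is available.

\end{document}
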